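\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\res{{\restriction}}
\def\RCA{\mathsf{RCA}_0}
\def\ACA{\mathsf{ACA}_0}
\def\WKL{\mathsf{WKL}}
\def\FIVE{\Pi^1_1\text{-}\mathsf{CA}_0}
\def\SIX{\Pi^1_2\text{-}\mathsf{CA}_0}
\def\DEL{\Delta^1_2\text{-}\mathsf{CA}_0}
\def\AC{\Sigma^1_2\text{-}\mathsf{AC}_0}
\def\DC{\Sigma^1_2\text{-}\mathsf{DC}_0}
\def\UI{\mathsf{UI}}

\begin{document}
\title[Reverse Mathematics of dimension theory]{Reverse Mathematics of dimension theory\\ {\tiny the Urysohn identity is equivalent to $\Pi^1_2$-comprehension}}
\author{Claude}
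\date{Autonomous unpublished manuscript}

\begin{abstract}
Reverse Mathematics asks which axioms are needed to prove the theorems of ordinary mathematics. We answer this question for the \emph{Urysohn identity} $\ind=\Ind=\dim$, the fundamental theorem of dimension theory. For complete separable metric spaces with their usual second-order coding, the identity is equivalent to $\SIX$ over $\RCA$. It therefore lies far beyond the `Big Five' systems. The same equivalence holds for its zero-dimensional case, for the embedding of zero-dimensional spaces into Baire space, and for the countable sum theorem for $\ind\leq 0$. The corresponding sum theorem for $\dim$ is strictly weaker, being equivalent to $\DEL$ over $\ACA$. In each positive dimension we obtain a splitting of $\SIX$, one part of which is weak K\"onig's lemma. Finally, every $\beta$-model in which $\SIX$ fails has a space with $\ind=0$ and $\dim=\infty$.
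\end{abstract}
\maketitle

\section{Introduction}
Reverse Mathematics (RM) measures a theorem by the set existence axioms that can be recovered from it over a weak base theory, usually $\RCA$. We assume that the reader knows the basic results, for which our reference is Simpson's monograph \cite{Si}. Most classical theorems studied there are provable in $\RCA$ or equivalent to one of four further systems. The strongest of these `Big Five' is $\FIVE$.

Dimension theory rests on three definitions: the small inductive dimension $\ind$, the large inductive dimension $\Ind$, and the covering dimension $\dim$. By work of Urysohn, Tumarkin, and Hurewicz in the 1920s, they agree on separable metric spaces \cite[1.7.7]{En}. This is the \emph{Urysohn identity}, or coincidence theorem. Separability is needed, since Roy \cite{Ro} constructed a complete metric space with $\ind=0$ and $\dim=1$.

Our starting point is Sanders' study of this identity in higher-order RM \cite{Sa}. Over his base theory, the identity for $[0,1]$ together with weak K\"onig's lemma is equivalent to the Heine--Borel theorem for uncountable covers. It is consequently unprovable from the functionals for $\Pi^1_k$-comprehension. However, this hardness comes from third-order covers, and the statement has weak first-order strength \cite[Remark 4.1]{Sa}. One would like to know whether dimension theory also needs strong axioms in the original sense of RM, that is, whether it implies the existence of complicated sets of natural numbers. The existing second-order results do not suggest this. Kihara \cite{Ki} develops an effective version of covering dimension within $\RCA$, up to the N\"obeling embedding theorem, and Kenny \cite{Ken} shows that several effective forms of zero-dimensionality coincide.

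We show that the classical identity is very strong. Over $\RCA$,
\begin{center}
\emph{the Urysohn identity for complete separable metric spaces\\ is equivalent to $\SIX$.}
\end{center}
The implication from $\ind X=0$ to $\dim X=0$ already has this strength. So do two other textbook theorems on zero-dimensional spaces; see Theorem~\ref{main}.

The closest earlier result is due to Mummert and Simpson \cite{MS}; see also \cite{Mu}. They show that a metrisation theorem for spaces of maximal filters is equivalent to $\SIX$ over $\FIVE$. In their setting, merely being a point of the space is a $\Pi^1_1$ condition. Here the points are Cauchy sequences, open sets are countable unions of balls, and the base theory is $\RCA$. We know of no earlier equivalence between $\SIX$ and a classical theorem of topology that concerns only complete separable metric spaces.

We obtain three further results. The countable sum theorem for $\dim\leq0$ is equivalent to $\DEL$ over $\ACA$ (Theorem~\ref{delta}). For each $n\geq1$, the system $\SIX$ \emph{splits}, in the sense of \cite{Sa}, into weak K\"onig's lemma and the implication from $\ind\leq n$ to $\dim\leq n$ (Theorem~\ref{split}). In a $\beta$-model, either the identity holds or some space has $\ind=0$ and $\dim=\infty$ (Theorem~\ref{beta}).

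Two earlier ideas enter the main reversal. Debs and Saint Raymond \cite{DS} express a $\Sigma^1_2$ statement as the zero-dimensionality of an \emph{analytic} set, by deleting densely many copies of each witness from an interval. We need a complete space, and achieve this in the plane, where the second coordinate can carry a refutation of the first. Next, Normann and Sanders \cite{NS} derive a third-order separation principle from a Lindel\"of lemma. We likewise exploit the Lindel\"of argument that leads from $\ind$ to $\dim$, and obtain $\Sigma^1_2$-separation. Our proofs of the upper bounds adapt the classical arguments of \cite[Ch.~1]{En}.

\section{Preliminaries}
\subsection{Some axioms of second-order arithmetic}
By \cite[VII.6.9]{Si}, the system $\DEL$ is equivalent to the choice scheme $\AC$. Adding $\Sigma^1_2$-induction gives the dependent choice scheme $\DC$, and all of these follow from $\SIX$.

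Let $\varphi_0(n)$ and $\varphi_1(n)$ be formulas, possibly with parameters. They are \emph{disjoint} if no $n$ satisfies both. A sequence $x\in2^\N$ \emph{separates} them if $\varphi_i(n)$ implies $x(n)=i$, for all $n$ and $i<2$. The scheme of \emph{$\Sigma^1_2$-separation} says that disjoint $\Sigma^1_2$ formulas can be separated. The next lemma is part of \cite[VII.6.14]{Si}. We give the proof because Section~\ref{infinite} uses the particular instances involved.

\begin{lem}\label{sep}
Over $\ACA$, $\Sigma^1_2$-separation implies $\SIX$.
\end{lem}
\begin{proof}
Separating a $\Sigma^1_1$ formula from its negation gives $\FIVE$. Now let $\psi(n,y)$ be $\Pi^1_1$, with $y\in2^\N$. Kondo's theorem gives a $\Pi^1_1$ formula $\hat\psi$ that uniformises $\psi$, provably in $\FIVE$ \cite[\S VI.2]{Si}. The formulas
\[
\varphi_i(\langle n,k\rangle)\equiv(\exists y)(\hat\psi(n,y)\wedge y(k)=i)\qquad(i<2)
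\]
are disjoint. If $x$ separates them, then $(\exists y)\psi(n,y)$ is equivalent to $\psi(n,(x)_n)$, where $(x)_n(k)=x(\langle n,k\rangle)$. Apply $\Pi^1_1$-comprehension to the last formula.
\end{proof}

We write $\sigma*\tau$ for concatenation, $x\res m$ for an initial segment, and $[\sigma]$ for the set of infinite extensions of $\sigma$.

\subsection{Complete separable metric spaces}
A \emph{space} is a complete separable metric space, coded as the completion of a countable dense set. Open sets are enumerated unions of basic balls, closed sets are their complements, and continuous functions are given by codes \cite[\S\S II.5--II.6]{Si}. An embedding comes with a code for its inverse.

A \emph{pair} $(A,B)$ always consists of two disjoint closed sets. A \emph{partition} between $A$ and $B$ is a triple $(U,L,V)$ in which $U\supseteq A$ and $V\supseteq B$ are disjoint open sets and $L=X\setminus(U\cup V)$. We often refer to it by $L$. If $L=\emptyset$, the partition is \emph{empty} and $U$ is \emph{clopen}.

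The following facts hold in $\RCA$, effectively in the codes.
\begin{enumerate}
\item[(F1)] Each open set has the form $\{g>0\}$ with $g:X\to[0,1]$ continuous. Each pair has a Urysohn function, and hence a partition \cite[II.7.1, II.7.3]{Si}.
\item[(F2)] A finite open cover $(\{g_j>0\})_{j<k}$ of a closed set $F$ has a closed shrinking that covers $F$, namely the sets $F\cap\{g_j=\max_l g_l\}$.
\item[(F3)] Let $H_j=\{g_j=0\}\subseteq F$ for $j<k$, with $g_j\geq0$, and suppose that no point lies in more than $n+1$ of these sets. Then they have open supersets with the same property. Indeed, for $k\geq n+2$ take $\{g_j<\mu\}$, where $\mu(p)$ is the $(n+2)$-th smallest of the values $g_j(p)$.
\item[(F4)] Let $(A,B)$ be a pair, let $F$ be closed, and let $U\supseteq A\cap F$ and $V\supseteq B\cap F$ be open with $U\cap V\cap F=\emptyset$. Then some partition between $A$ and $B$ has sides that meet $F$ in $U\cap F$ and $V\cap F$. Indeed, write $(U\cup F^c)\setminus B=\{g>0\}$ and $(V\cup F^c)\setminus A=\{h>0\}$, and take $\{g>h\}$ and $\{h>g\}$.
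\end{enumerate}
In $\ACA$ we also use the standard metric on a $G_\delta$ set \cite[3.11]{Ke}.
\begin{enumerate}
\item[(F5)] Suppose that $G=\bigcap_m\{g_m>0\}\subseteq X$ contains a given sequence that is dense in $X$. The completion of this sequence under
\[\textstyle
d(p,q)+\sum_m2^{-m}\min\big(1,|1/g_m(p)-1/g_m(q)|\big)
\]
is a space homeomorphic to $G$, and we identify the two. Its open sets are the traces of open subsets of $X$. By density, open subsets of $X$ with disjoint traces on $G$ are disjoint.
\end{enumerate}

\section{Reverse Mathematics of dimension theory}
We state the main theorem in Section~\ref{defs} and prove it in Sections~\ref{identity} and~\ref{sums}. Sections~\ref{splittings} and~\ref{infinite} treat positive and infinite dimension.

\subsection{Introduction: dimension in second-order arithmetic}\label{defs}
We use the textbook definitions, phrased with partitions and shrinkings \cite[\S\S1.1, 1.6]{En}. By (F4), partitions of a closed subspace may be taken in the ambient space.

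\begin{defi}
Let $F$ be a closed subset of a space $X$. Each of $\ind F\leq-1$, $\Ind F\leq-1$, and $\dim F\leq-1$ means that $F=\emptyset$. Let $n\geq0$.
\begin{enumerate}
\item $\ind F\leq n$ if for every $p\in F$ and every closed $B\not\ni p$ there is a partition $L$ between $\{p\}$ and $B$ with $\ind(F\cap L)\leq n-1$.
\item $\Ind F\leq n$ if every pair has a partition $L$ with $\Ind(F\cap L)\leq n-1$.
\item $\dim F\leq n$ if for every finite open cover $(O_j)_{j<k}$ of $F$ there are open sets $O_j'\subseteq O_j$ that cover $F$, with no point of $F$ in more than $n+1$ of them.
\end{enumerate}
\end{defi}

The first two items give a separate formula for each standard $n$. We can nevertheless express the whole identity in one sentence, by saying that $\dim$ satisfies the recursions that define $\Ind$ and $\ind$.

\begin{defi}[$\UI$]
For every space $X$, closed $F\subseteq X$, and $n\in\N$, the following are equivalent.
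\begin{enumerate}
\item[(i)] $\dim F\leq n$.
\item[(ii)] Every pair has a partition $L$ with $\dim(F\cap L)\leq n-1$.
\item[(iii)] Every pair $(\{p\},B)$ with $p\in F$ has a partition $L$ with $\dim(F\cap L)\leq n-1$.
\end{enumerate}
\end{defi}

By induction in the metatheory, $\RCA+\UI$ proves for each $n$ that $\ind F\leq n$, $\Ind F\leq n$, and $\dim F\leq n$ are equivalent. The next theorem shows in particular that this scheme is equivalent to $\UI$.

\begin{thm}\label{main}
The following are equivalent over $\RCA$.
\begin{enumerate}
\item[(a)] $\SIX$.
\item[(b)] The Urysohn identity $\UI$.
\item[(c)] Every space $X$ with $\ind X\leq0$ has $\dim X\leq0$.
\item[(d)] Every space $X$ with $\ind X\leq0$ has $\Ind X\leq0$.
\item[(e)] Every space $X$ with $\ind X\leq0$ is homeomorphic to a closed subset of $\N^\N$.
\item[(f)] If a space $X$ is the union of a sequence of closed sets with $\ind\leq0$, then $\ind X\leq0$.
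\end{enumerate}
\end{thm}

For items (e) and (f), see \cite[7.8]{Ke} and \cite[1.3.1]{En}. All the reversals go through one kind of counterexample.

\begin{defi}
An \emph{obstruction} is a space $X$ with $\ind X\leq0$, together with a $1$-Lipschitz map $f:X\to[0,1]$ such that there is no empty partition between $\{f=0\}$ and $\{f=1\}$.
\end{defi}

Item (b) gives (c) by taking $n=0$. Item (c) gives (d) by shrinking the cover $\{X\setminus B,X\setminus A\}$. Item (d) implies that there is no obstruction.

\subsection{The Urysohn identity}\label{identity}
We first derive $\ACA$, and then $\SIX$, from the absence of obstructions. After that we prove $\UI$ in $\SIX$.

\subsubsection{Arithmetical comprehension}
\begin{thm}[$\RCA$]\label{aca}
If there is no obstruction, then $\ACA$ holds.
\end{thm}
\begin{proof}
Otherwise there is an injection $h:\N\to\N$ whose range does not exist \cite[III.1.3]{Si}. Then
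\begin{equation}\label{late}
(\forall g:\N\to\N)(\exists t)\big(t>g(h(t))\big),
\end{equation}
since a counterexample $g$ would bound the search for preimages under $h$.

A \emph{block} is a sequence $\langle h(t)\rangle*0^t*\langle i\rangle$ with $i\in\{1,2\}$. A \emph{node} is a finite concatenation of blocks, and its \emph{children} are its extensions by one block. No block properly extends another, so a node determines its blocks. Assign an interval $I_\sigma=[l_\sigma,r_\sigma]$ to each node $\sigma$. The empty node gets $[0,1]$, and a child of $\sigma$ gets the left or right half of $I_\sigma$ according as its last entry is $1$ or $2$.

Put $\alpha_{\sigma,k}=\sigma*\langle k\rangle*0^\infty$. The longest node that is an initial segment of $\alpha_{\sigma,k}$ is $\sigma$. Let $D$ consist of the points $(\alpha_{\sigma,k},q)$, where $\sigma$ is a node, $k\in\N$, and $q$ is an endpoint or the midpoint of $I_\sigma$. Let $X$ be the completion of $D$ in the maximum metric of $\N^\N\times[0,1]$, and let $f$ be the second coordinate.

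\emph{We show that $\ind X\leq0$.} Let $(\alpha,q)\in X$. For each node $\sigma$, the clopen set $X\cap([\sigma]\times[0,1])$ is contained in $[\sigma]\times I_\sigma$. This gives arbitrarily small clopen neighbourhoods if $\alpha$ extends infinitely many nodes. Otherwise let $\sigma$ be the longest node that $\alpha$ extends, and put $k=\alpha(|\sigma|)$. At most two children of $\sigma$ extend $\sigma*\langle k\rangle$. Take $m>|\sigma|$ larger than their lengths. Every point of $D$ over $[\alpha\res m]$ is then one of the three points over $\alpha_{\sigma,k}$. Hence $(\alpha,q)$ is isolated.

\emph{Suppose that $(U,\emptyset,V)$ is a partition between $\{f=0\}$ and $\{f=1\}$.} Say that $p$ is \emph{$\varepsilon$-inside} $U$ if the code of $U$ lists a ball $B(a,\delta)$ with $d(a,p)+\varepsilon<\delta$, and likewise for $V$. Call a node $\sigma$
\begin{itemize}
\item \emph{split} if $(\alpha_{\sigma,k},l_\sigma)\in U$ and $(\alpha_{\sigma,k},r_\sigma)\in V$ for all $k$;
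\item \emph{secured} if $(\alpha_{\sigma,0},l_\sigma)$ is $2^{-|\sigma|}$-inside $U$ and $(\alpha_{\sigma,0},r_\sigma)$ is $2^{-|\sigma|}$-inside $V$.
\end{itemize}
The empty node is split, secured nodes are split, and being secured is $\Sigma^0_1$.

Every split node $\sigma$ has a secured child. Indeed, for each $k$ the midpoint over $\alpha_{\sigma,k}$ lies in $U$ or in $V$. We can therefore search for a half $[a_k,b_k]$ of $I_\sigma$ and a number $g(k)$ such that $(\alpha_{\sigma,k},a_k)$ and $(\alpha_{\sigma,k},b_k)$ are $2^{1-g(k)}$-inside $U$ and $V$ respectively. Take $t$ as in \eqref{late} and put $k=h(t)$. Let $\tau$ be the child of $\sigma$ that extends $\sigma*\langle k\rangle*0^t$ and has $I_\tau=[a_k,b_k]$. Both $d(\alpha_{\sigma,k},\alpha_{\tau,0})$ and $2^{-|\tau|}$ are at most $2^{-t}$, so $\tau$ is secured.

Start at the empty node and iterate the search for a secured child. By $\Sigma^0_1$-induction this gives an infinite sequence $(\sigma_j)$. The points $(\alpha_{\sigma_j,0},l_{\sigma_j})\in U$ and $(\alpha_{\sigma_j,0},r_{\sigma_j})\in V$ converge, at rate $2^{-j}$, to a common point of $X$. That point lies in neither $U$ nor $V$, a contradiction. Thus $(X,f)$ is an obstruction.
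\end{proof}

\subsubsection{$\Pi^1_2$-comprehension}\label{walls}
We work in $\ACA$. Let $K$ be the middle-thirds Cantor set built on $[\frac13,\frac23]$, and put
\[
C=K\cup\{2^{-m},\,1-2^{-m}:m\geq2\}.
\]
Give each point of $K$ a \emph{label} in $2^\N$ by the natural homeomorphism, and give the isolated points of $C$ the label $0^\infty$. The set $(0,1)\setminus C$ is a dense union of disjoint rational open intervals $J_{\langle i\rangle}$, $i\in\N$. Each has length at most $\frac18$, and its closure lies in $(0,1)$.

We repeat this pattern in each interval. Put $J_{\langle\rangle}=(0,1)$. For $s\in\N^{<\N}$, let $\lambda_s$ be the increasing affine map of $(0,1)$ onto $J_s$, and put
\[
C_s=\lambda_s(C),\qquad J_{s*\langle i\rangle}=\lambda_s(J_{\langle i\rangle}).
\]
A number $r=\lambda_s(c)$ with $c\in C$ inherits the label of $c$, which we denote by $y_r$. The sets $C_s$ are pairwise disjoint. A number $t\in(0,1)$ outside all of them is \emph{free}. It has a unique \emph{address} $\alpha\in\N^\N$, defined by $t\in\bigcap_mJ_{\alpha\res m}$. Every $\alpha$ is the address of exactly one free number. The intervals $J_s$ with $|s|=m$ have dense union and length at most $8^{-m}$, so every open subinterval of $(0,1)$ contains some $J_s$.

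For $\eta\in2^m$, the \emph{$\eta$-pieces} of $C_s$ are the set $\{r\in\lambda_s(K):y_r\res m=\eta\}$ and, if $\eta=0^m$, the singletons of the isolated points of $C_s$. They form an explicit list of compact sets with union $\{r\in C_s:y_r\res m=\eta\}$.

Now fix a $\Pi^1_1$ formula $\psi(x,y)$ with $x,y\in2^\N$. Call $y$ a \emph{key for $x$} if $\psi(x,y)$ holds. The normal form theorem \cite[V.1.4]{Si} gives a set $R$ such that
\[
\neg\psi(x,y)\leftrightarrow(\exists z\in\N^\N)(\forall m)\,R(x\res m,y\res m,z\res m).
\]
We say that such a $z$ \emph{refutes} $(x,y)$. Let $G(s)$ be the set of $(x,r,t)\in2^\N\times[0,1]^2$ that satisfy the following condition:
\begin{quote}
if $r\in C_s$, then $t$ is free and has an address $w*z$ such that $|w|=|s|+1$ and $z$ refutes $(x,y_r)$.
\end{quote}
This is a $G_\delta$ set, uniformly in $s$. Indeed, its complement is the union of the closed sets
\[\textstyle
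[\xi]\times P\times\Big([0,1]\setminus\bigcup\{J_{w*\zeta}:|w|=|s|+1,\ |\zeta|=m,\ R(\xi,\eta,\zeta)\}\Big),
\]
where $m\in\N$, $\xi,\eta\in2^m$, and $P$ is an $\eta$-piece of $C_s$. Define
\[
G=\{(x,u,v)\in2^\N\times(0,1)^2:(x,u,v)\in G(s)\text{ and }(x,v,u)\in G(s)\text{ for all }s\}.
\]
This $G_\delta$ set contains $(x,u,v)$ whenever $u$ and $v$ are both free. By (F5) it is a space. We write $G_x\subseteq(0,1)^2$ for its section at $x$.

A \emph{wall} is a segment $\{r\}\times J_w$ or $J_w\times\{r\}$, where $r\in C_s$ and $|w|=|s|+1$ for some $s$. Its label is $y_r$. The next lemma says that a key produces a clopen base of $G_x$, and that any disconnection of $G_x$ produces a key.

\begin{lem}[$\ACA$]\label{key}
Let $x\in2^\N$.
\begin{enumerate}
\item For $y\in2^\N$, let $W(y)=\{\lambda_s(a):s\in\N^{<\N}\}$, where $a\in K$ has label $y$. This set is dense in $(0,1)$. If $y$ is a key for $x$, no point of $G_x$ has a coordinate in $W(y)$.
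\item If a wall misses $G_x$, then its label is a key for $x$.
\item If $U,V\subseteq[0,1]^2$ are disjoint nonempty open sets that cover $G_x$, then some wall misses $U\cup V$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $W(y)$ meets every $J_s$. If a point of $G_x$ had a coordinate in $W(y)$, its other coordinate would supply a refutation of $(x,y)$.

For (2), by symmetry consider a wall $\{r\}\times J_w$. If $z$ refuted $(x,y_r)$, the free number $t$ with address $w*z$ would give a point $(r,t)\in G_x$ on the wall.

For (3), a \emph{cell} is a set $J_s\times J_w$ with $|s|=|w|$. Its \emph{children} are the cells $J_{s*\langle i\rangle}\times J_{w*\langle j\rangle}$. A cell is \emph{mixed} if it meets both $U$ and $V$; this is a $\Sigma^0_1$ condition. The cell $(0,1)^2$ is mixed. If every mixed cell had a mixed child, recursion would give a point with two free coordinates in the closure of both $U$ and $V$. Such a point lies in $G_x\setminus(U\cup V)$, which is impossible.

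So some mixed cell $J_s\times J_w$ has no mixed child. Since $U\cup V$ is dense, each child meets exactly one of $U$ and $V$, and that set is dense in the child. Colour the child accordingly. Both colours occur, because the union of the children is dense in $J_s\times J_w$. A nonconstant colouring of $\N\times\N$ is nonconstant on a row or a column. By symmetry, fix $j$ such that the children $J_{s*\langle i\rangle}\times J_{w*\langle j\rangle}$, $i\in\N$, have both colours, and transfer these colours to the intervals $J_{s*\langle i\rangle}$.

Take two such intervals $I<I'$ of different colours. Let $r$ be the supremum of the union of those intervals that lie to the left of $I'$ and have the colour of $I$. Then $r\in J_s$. As the coloured intervals have dense union in $J_s$, every neighbourhood of $r$ meets intervals of both colours. Hence $r$ belongs to none of them, and so $r\in C_s$. The wall $\{r\}\times J_{w*\langle j\rangle}$ lies in the closure of $U$ and in the closure of $V$. It therefore misses both.
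\end{proof}

We need one more observation. Let $O\subseteq2^\N\times[0,1]^2$ be open, let $P$ be a piece, and let $w\in\N^{<\N}$. Projections of open sets are open, effectively in the codes. Hence
\begin{equation}\label{compact}
\{(x,r)\in2^\N\times P:(\{x\}\times\{r\}\times J_w)\cap O=\emptyset\}
\end{equation}
is a closed subset of a compact space. By the Heine--Borel theorem, its nonemptiness is \emph{arithmetical}, uniformly in $O$, $P$, and $w$. The same holds for horizontal walls.

\begin{thm}[$\RCA$]\label{six}
If there is no obstruction, then $\SIX$ holds.
\end{thm}
\begin{proof}
We have $\ACA$ by Theorem~\ref{aca}. By Lemma~\ref{sep}, it suffices to prove $\Sigma^1_2$-separation. Suppose that $\varphi_i(n)\equiv(\exists y'\in2^\N)\psi_i(n,y')$, for $i<2$, are disjoint and cannot be separated, where each $\psi_i$ is $\Pi^1_1$. Declare $y$ to be a key for $x$ if
\begin{equation}\label{keys}
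y=0^{2n+i}*\langle1\rangle*y'\quad\text{with}\quad i<2,\quad x(n)\neq i,\quad\text{and}\quad\psi_i(n,y').
\end{equation}
This is a $\Pi^1_1$ condition. Let $G$ be the resulting space, and put
\[
f(x,u,v)=\max(0,\min(1,3u-1)).
\]
After multiplying the metric by $3$, the map $f$ is $1$-Lipschitz. We show that $(G,f)$ is an obstruction.

Let $(x,u,v)\in G$. Since $x$ does not separate $\varphi_0$ and $\varphi_1$, it has a key $y$, say with index $n$ in \eqref{keys}. For $m>n$, the same $y$ is a key for every element of $[x\res m]$. By Lemma~\ref{key}(1), the sets
\[
G\cap\big([x\res m]\times(a,b)\times(c,d)\big)\qquad(m>n\text{ and }a,b,c,d\in W(y))
\]
are clopen. They include a neighbourhood base at $(x,u,v)$. Thus $\ind G\leq0$.

Suppose that there is an empty partition between $\{f=0\}$ and $\{f=1\}$. Extend its sides to disjoint open sets $U,V\subseteq2^\N\times[0,1]^2$. For every $x$, the sections $U_x$ and $V_x$ are nonempty and cover $G_x$. For $i<2$, let $E_i$ be the set of $n$ such that
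\begin{quote}
for some $x\in2^\N$, some wall whose label begins with $0^{2n+i}*\langle1\rangle$ misses $U_x\cup V_x$.
\end{quote}
These sets exist by arithmetical comprehension and the observation on \eqref{compact}. By Lemma~\ref{key}(2), $n\in E_i$ implies $\varphi_i(n)$. Hence $E_0\cap E_1=\emptyset$.

Let $x$ be the characteristic function of $E_1$, so that $n\in E_i$ implies $x(n)=i$. By Lemma~\ref{key}(3), some wall misses $U_x\cup V_x$. Its label is a key for $x$, so it begins with $0^{2n+i}*\langle1\rangle$ for some $n$ and $i<2$ with $x(n)\neq i$. But this wall also witnesses $n\in E_i$, a contradiction.
\end{proof}

\begin{rem}
Given arithmetical comprehension, this argument does not depend on how open sets are represented. A set that is both open and closed is the union of those basic balls whose points from the countable dense set all belong to it, and the same is true of its complement. So its trace on the dense set provides both codes. In particular, the reversal also applies over the higher-order system $\mathsf{ACA}_0^\omega$ of \cite{Sa} when open sets are given by characteristic functions.
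\end{rem}

\subsubsection{A proof of the identity}
The main task is to express $\dim F\leq n$ by a $\Sigma^1_2$ formula. We use two classical characterisations of dimension.

A closed set $H$ is \emph{$m$-small} if any $m$ pairs have partitions $L_i$ with $H\cap\bigcap_{i<m}L_i=\emptyset$. In particular, $0$-small means empty. This is the condition of Eilenberg and Otto \cite[1.7.9]{En}.

The \emph{basic pairs} are $(\{d(\cdot,a)\leq q\},\{d(\cdot,a)\geq2q\})$, for $a$ in the dense set and rational $q>0$. We call $B(a,2q)$ the \emph{outer ball} of the pair. An \emph{$n$-certificate} for $F$ is a sequence $(U_i,L_i,V_i)_{i\in\N}$ of partitions, one for each basic pair, such that $F\cap\bigcap_{i\in s}L_i=\emptyset$ whenever $s\subseteq\N$ has $n+1$ elements. Being an $n$-certificate for $F$ is $\Pi^1_1$.

\begin{lem}[$\RCA$]\label{small}
A closed set $H$ is $m$-small if and only if any $m$ pairs can be enlarged to pairs whose members together cover $H$. If $\dim H\leq n$, then $H$ is $(n+1)$-small.
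\end{lem}
\begin{proof}
Given partitions as in the definition of smallness, apply (F2) to the cover of $H$ by their sides, and add the resulting closed sets to the pairs. Conversely, take any partitions of the enlarged pairs.

The second claim is trivial for $n=-1$. Let $n\geq0$ and let $(A_i,B_i)_{i\leq n}$ be pairs. The sets $O_i=X\setminus A_i$ for $i\leq n$ and $O_{n+1}=X\setminus\bigcup_iB_i$ cover $X$. Shrink them to an open cover $(O_i')$ of $H$ with $H\cap\bigcap_{i\leq n+1}O_i'=\emptyset$. By (F2), take closed sets $H_i\subseteq O_i'\cap H$ that cover $H$. For $i\leq n$, the sets
\[
A_i'=A_i\cup(H_{n+1}\setminus O_i')\quad\text{and}\quad B_i'=B_i\cup H_i
\]
are disjoint. Each point of $H_{n+1}$ lies outside $O_i'$ for some $i\leq n$, so these pairs cover $H$.
\end{proof}

\begin{lem}[$\ACA$]\label{cert}
If $F$ has an $n$-certificate, then $\dim F\leq n$.
\end{lem}
\begin{proof}
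We may assume $n\geq0$. Let $(O_j)_{j<k}$ cover $F$. Let $I$ be the set of $i$ such that the $i$-th outer ball is formally included in a ball listed for some $O_j$, and let $j(i)$ be the least such $j$. The sets $U_i$ with $i\in I$ cover $F$. Hence so do the closed sets
\[\textstyle
E_i=X\setminus\big(V_i\cup\bigcup_{l\in I,\,l<i}U_l\big)\subseteq O_{j(i)}\qquad(i\in I).
\]
For $l<i$ in $I$ we have $E_l\cap E_i\subseteq L_l$. Thus no point of $F$ lies in more than $n+1$ of the $E_i$.

Put $H_j=F\cap\bigcup_{j(i)=j}E_i$. This set is closed: its complement is the union of $X\setminus F$ and the open sets $U_l\setminus\bigcup\{E_i:i\in I,\ i\leq l,\ j(i)=j\}$ for $l\in I$. Apply (F3) to the $H_j$, and intersect the resulting open sets with the corresponding $O_j$.
\end{proof}

\begin{lem}[$\DC$]\label{fusion}
Let $(A_i,B_i)_{i\in\N}$ be pairs. Let $(H_k,s_k)_{k\in\N}$ be a sequence in which $s_k\subseteq\N$ is finite and $H_k$ is closed and $|s_k|$-small. Then the pairs have partitions $L_i$ such that $H_k\cap\bigcap_{i\in s_k}L_i=\emptyset$ for all $k$.
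\end{lem}
\begin{proof}
We construct increasing pairs $(A_i^k,B_i^k)$, starting from the given ones. At stage $k$, take Urysohn functions $g_i$ that are $0$ on $A_i^k$ and $1$ on $B_i^k$. Put $U_i^k=\{g_i<\frac13\}$ and $V_i^k=\{g_i>\frac23\}$. Let $(A_i^{k+1},B_i^{k+1})$ be the pair $(\{g_i\leq\frac13\},\{g_i\geq\frac23\})$, enlarged for $i\in s_k$ so that the pairs indexed by $s_k$ cover $H_k$. This is possible by Lemma~\ref{small}.

The required inclusions and disjointness conditions are $\Pi^1_1$. Thus $\Sigma^1_2$ dependent choice and $\Pi^1_1$-induction provide the whole construction. The partitions with sides $\bigcup_kU_i^k$ and $\bigcup_kV_i^k$ are as required.
\end{proof}

\begin{cor}[$\DC$]\label{sum}
For $n\geq-1$, the following are equivalent: $\dim F\leq n$; $F$ is $(n+1)$-small; $F$ has an $n$-certificate. Moreover, if $F\subseteq\bigcup_kH_k$ with each $H_k$ closed and $\dim H_k\leq n$, then $\dim F\leq n$.
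\end{cor}
\begin{proof}
Suppose that $F$ is covered by a sequence of $(n+1)$-small closed sets $H_k$. Apply Lemma~\ref{fusion} to the basic pairs and to all $(H_k,s)$ with $|s|=n+1$. The result is an $n$-certificate for $F$. Both claims now follow from Lemmas~\ref{small} and~\ref{cert}.
\end{proof}

\begin{thm}\label{upper}
The system $\SIX$ proves $\UI$.
\end{thm}
\begin{proof}
For (i)$\to$(ii), add the given pair to the list of basic pairs. Apply Lemma~\ref{fusion} to this list and to all $(F,s)$ with $|s|=n+1$. Let $L$ be the partition obtained for the given pair. The other partitions form an $(n-1)$-certificate for $F\cap L$.

For (ii)$\to$(i), consider $n+1$ pairs. The last has a partition $L$ with $\dim(F\cap L)\leq n-1$. The set $F\cap L$ is $n$-small, and we apply this to the other pairs. Hence $F$ is $(n+1)$-small, and Corollary~\ref{sum} gives (i).

The implication (ii)$\to$(iii) is trivial. For (iii)$\to$(ii), let $(A,B)$ be a pair and let $g$ be a Urysohn function that is $0$ on $A$ and $1$ on $B$. Put $O_0=\{g<\frac23\}$ and $O_1=\{g>\frac13\}$. Call a basic ball $b$ \emph{good} if there are $t<2$, a partition $(U,L,V)$, and an $(n-1)$-certificate for $F\cap L$, such that $b\subseteq U$ and $X\setminus V\subseteq O_t$. By (iii) and Corollary~\ref{sum}, the good balls cover $F$.

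Goodness is $\Sigma^1_2$, so the set of good balls exists by $\SIX$. Use $\AC$ to choose witnesses $t_b$ and $(U_b,L_b,V_b)$ for them. Order the good balls by their codes and put $E_b=U_b\cap\bigcap_{c<b}V_c$, with $c$ ranging over good balls. These open sets are pairwise disjoint. Therefore
\[\textstyle
U=\{g<\frac13\}\cup\bigcup_{t_b=0}E_b\quad\text{and}\quad V=\{g>\frac23\}\cup\bigcup_{t_b=1}E_b
\]
are the sides of a partition $L$ between $A$ and $B$. Given $p\in F\cap L$, take the least good $b$ with $p\notin V_b$. Since $p\notin E_b$, we have $p\in L_b$. So $F\cap L\subseteq\bigcup_b(F\cap L_b)$, and Corollary~\ref{sum} gives $\dim(F\cap L)\leq n-1$.
\end{proof}

Theorems~\ref{six} and~\ref{upper} establish the equivalence of items (a)--(d) of Theorem~\ref{main}.

\subsection{Embedding and sum theorems}\label{sums}
We now treat the remaining two items. The construction used for (f) follows the idea of raising $\ind$ by adjoining one point, which van Douwen \cite{vD} applied to nonseparable metric spaces.

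\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume (a). Item (f) follows from $\UI$ and Corollary~\ref{sum}. For (e), the same results give a $0$-certificate $(U_i,\emptyset,V_i)_{i\in\N}$ for $X$. Let $e(p)(m)$ be the least $i$ such that $p\in U_i$ and the $i$-th outer ball has radius at most $2^{-m}$. The map $e:X\to\N^\N$ is continuous, and $e(p)(m)=e(q)(m)$ implies $d(p,q)\leq2^{1-m}$. So $e$ is an embedding. By completeness, its image is the set of paths through the tree of all $e(a)\res m$, with $a$ in the dense set.

For the reversals, let $(X,f)$ be an obstruction. By Theorem~\ref{six}, it suffices to refute (e) and (f) in $\RCA$.

Suppose that $e:X\to\N^\N$ is an embedding. From the code of $f\circ e^{-1}$ we can enumerate cylinders that cover the image of $e$, each marked with an inequality `$f<1$' or `$f>0$' that holds on its preimage. Sort the points $p$ according to the mark of the first cylinder that contains $e(p)$. This is an empty partition between $\{f=0\}$ and $\{f=1\}$. Hence (e) fails.

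Next let $Y=(X\times\N)\cup\{\infty\}$. Put $\rho(p,k)=f(p)+2^{-k}$ and $\rho(\infty)=0$. Let the distance between $a=(p,k)$ and $b=(q,k)$ be $\min(d(p,q),\rho(a)+\rho(b))$. For all other distinct $a,b$, let it be $\rho(a)+\rho(b)$. This is a metric because $f$ is $1$-Lipschitz. A Cauchy sequence either converges to $\infty$, or eventually stays in one copy of $X$ and is Cauchy for $d$. Thus $Y$ is a space.

Each $X\times\{k\}$ is a clopen copy of $X$. These sets and $\{\infty\}$ have $\ind\leq0$ and cover $Y$. A clopen neighbourhood of $\infty$ inside $\{\rho<1\}$ would contain $\{f=0\}\times\{k\}$ for large $k$, and would miss $\{f=1\}\times\{k\}$. There is no such set, so (f) fails.
\end{proof}

Replacing $\ind$ by $\dim$ in the sum theorem lowers its strength.

\begin{thm}\label{delta}
Over $\ACA$, the system $\DEL$ is equivalent to the following statement: if a space $X$ is the union of a sequence of closed sets $H_k$ with $\dim H_k\leq0$, then $\dim X\leq0$.
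\end{thm}
\begin{proof}
Assume $\DEL$. By Lemma~\ref{small} and $\AC$, choose for all $k,i$ a partition $(U_{k,i},L_{k,i},V_{k,i})$ of the $i$-th basic pair with $H_k\cap L_{k,i}=\emptyset$.

Relative to this sequence, a pair $(A,B)$ can be \emph{effectively} enlarged to cover $H_k$. Enumerate as $i_0,i_1,\dots$ the indices whose outer ball is formally included in a ball listed for $X\setminus B$ or for $X\setminus A$, and record which case was found. The open sets $U_{k,i_l}\cap\bigcap_{j<l}V_{k,i_j}$ are pairwise disjoint and cover $H_k$. Let $P$ be the union of those recorded as missing $B$, and let $Q$ be the union of the others. Then $(A\cup(H_k\setminus Q),\,B\cup(H_k\setminus P))$ is the required pair.

Consequently, when each $s_k$ is a singleton, the construction in Lemma~\ref{fusion} can be performed by primitive recursion on indices for codes. It is correct by $\Pi^1_1$-induction, which $\DEL$ provides. As in Corollary~\ref{sum}, we obtain a $0$-certificate for $X$, so $\dim X\leq0$.

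Conversely, assume the sum theorem. We prove $\AC$. Suppose that $(\forall n)(\exists y\in2^\N)\psi_0(n,y)$, where $\psi_0$ is $\Pi^1_1$. Put $x_n=0^n*1^\infty$, and perform the construction of Section~\ref{walls} so that the keys for $x_n$ are the $y$ with $\psi_0(n,y)$. By (F5), the set
\[\textstyle
X=\bigcup_n\{n\}\times G_{x_n}\subseteq\N\times[0,1]^2
\]
is a space. By Lemma~\ref{key}(1), each summand has a sequence of clopen rectangles that forms a base. Given a finite open cover of the summand, list the rectangles formally included in its members and make them disjoint. This shows that each summand has $\dim\leq0$.

Hence $\dim X\leq0$, and there is an empty partition between $\{u\leq\frac13\}$ and $\{u\geq\frac23\}$. Extend its sides to disjoint open sets $U,V\subseteq\N\times[0,1]^2$. For each $n$, Lemma~\ref{key}(3) gives a wall that misses $U_n\cup V_n$. As in \eqref{compact}, we can find arithmetically a piece, an interval $J_w$, and a direction for which the closed set of positions of such walls is nonempty. Let $r_n$ be the least element of that set. The sequence $(y_{r_n})_{n\in\N}$ exists in $\ACA$, and $\psi_0(n,y_{r_n})$ holds for all $n$ by Lemma~\ref{key}(2).
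\end{proof}

\begin{cor}
Over $\ACA$ with $\Sigma^1_2$-induction, $\DEL$ is equivalent to the countable sum theorem for $\dim$ in all finite dimensions.
\end{cor}
\begin{proof}
Combine the theorem with Corollary~\ref{sum}.
\end{proof}

\subsection{Splittings}\label{splittings}
Write $\mathsf{D}_n$ for the statement that every space $X$ with $\ind X\leq n$ has $\dim X\leq n$. We have seen that $\mathsf{D}_0$ is equivalent to $\SIX$. In positive dimension, weak K\"onig's lemma $\WKL$ has to be added.

\begin{thm}\label{split}
For each $n\geq1$, the system $\SIX$ is equivalent to $\WKL+\mathsf{D}_n$ over $\RCA$. Neither of $\WKL$ and $\mathsf{D}_n$ implies the other.
\end{thm}
\begin{proof}
The forward direction follows from Theorem~\ref{upper}. For the reversal, assume $\WKL+\mathsf{D}_n$ and suppose that $(X,f)$ is an obstruction. Put $Y=X\times[0,1]^n$.

We first show that $\ind Y\leq n$. For finite $S\subseteq\Q$, let $F(S,j)$ be the closed set of $(p,u)\in Y$ such that at least $j$ coordinates of $u$ lie in $S$. We claim that every closed $F\subseteq F(S,j)$ has $\ind F\leq n-j$. The proof is by downward induction on $j$ in the metatheory, starting from $F(S,n+1)=\emptyset$. A point of $F$ has arbitrarily small neighbourhoods $Y\cap(O\times Q)$, where $O$ is clopen in $X$ and $Q\subseteq\R^n$ is an open box with rational endpoints outside $S$. The associated partition $Y\cap(O\times\partial Q)$ meets $F$ inside $F(S',j+1)$, where $S'$ is $S$ together with those endpoints. This proves the claim, and $j=0$ gives $\ind Y\leq n$.

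By $\mathsf{D}_n$, we have $\dim Y\leq n$. Apply Lemma~\ref{small} to the pair $(\{f\leq\frac13\},\{f\geq\frac23\})$ and the pairs $(\{u_i=0\},\{u_i=1\})$ for $1\leq i\leq n$. Urysohn functions for the enlarged pairs give a continuous map $g:Y\to[-1,1]^{n+1}$ with $\|g\|_\infty=1$ everywhere. Its $i$-th coordinate is $-1$ and $1$ on the two members of the $i$-th pair.

By the Heine--Borel theorem for $[0,1]^n$, each point of $X$ lies in a basic ball $O$ for which finitely many entries in the code of $g$ witness that
\[
\|g(p,u)-g(q,u)\|_\infty<1\qquad\text{for all }p,q\in O\text{ and }u\in[0,1]^n.
\]
Enumerate the balls with such witnesses as $O_0,O_1,\dots$. Join two of them if they share a point of the dense set. Mark a ball $0$ if it contains such a point with $f<\frac13$, and mark it $1$ if it contains one with $f>\frac23$. These conditions are $\Sigma^0_1$.

No finite path leads from a ball marked $0$ to a ball marked $1$. Otherwise there are points $p_0,\dots,p_m$ with $f(p_0)<\frac13$ and $f(p_m)>\frac23$, such that consecutive points lie in a common $O_j$. Interpolate linearly between the maps $g(p_l,\cdot)$. This gives a continuous map $\gamma:[0,1]^{n+1}\to\R^{n+1}$ without zeros, with $\gamma_i=-1$ on the face $w_i=0$ and $\gamma_i=1$ on the face $w_i=1$. Truncating the coordinates of $w-\gamma(w)$ to $[0,1]$ then gives a map of the cube without fixed points. This contradicts Brouwer's theorem, which follows from $\WKL$ \cite[\S IV.7]{Si}.

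Thus each finite part of the marked graph has a $2$-colouring that respects the marks and is constant along edges. By $\WKL$, so does the whole graph. The unions of the two colour classes are the sides of an empty partition between $\{f=0\}$ and $\{f=1\}$. Hence there is no obstruction, and Theorem~\ref{six} gives $\SIX$.

It follows that $\WKL$ does not imply $\mathsf{D}_n$. Kihara \cite[\S2]{Ki} proves in $\RCA+\neg\WKL$ that every space has covering dimension at most $1$. So $\mathsf{D}_n$ holds in the $\omega$-model of computable sets, where $\WKL$ fails.
\end{proof}

\subsection{Infinite dimension}\label{infinite}
We finally determine how badly the identity can fail in a \emph{$\beta$-model}, that is, an $\omega$-model that is correct about $\Pi^1_1$ statements. Apart from assertions about the model, this section takes place in ordinary mathematics.

A compact set $Z\subseteq[0,1]^\N$ is \emph{essential for} $S\subseteq\N$ if $Z\cap\bigcap_{j\in S}L_j\neq\emptyset$ whenever each $L_j$ is a partition between the faces $\{p_j=0\}$ and $\{p_j=1\}$. The whole cube is essential for $\N$, by \cite[1.8.1]{En} and compactness. The next lemma uses the technique of essential families from \cite{RSW,Le}.

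\begin{lem}\label{half}
Let $Z$ be essential for the disjoint union $S^0\cup S^1$, and let $i\in\N$. Then there are $r\in[0,1]$ and $e<2$ such that $Z\cap\{p_i=r\}$ is essential for $S^e$.
\end{lem}
\begin{proof}
Suppose not. By compactness, partitions whose intersection misses $Z\cap\{p_i=r\}$ also have this property for $Z\cap\{|p_i-r|\leq\varepsilon\}$, for some $\varepsilon>0$. So we can divide $[0,1]$ into consecutive closed intervals $I_0,\dots,I_m$ such that each $Z_l=Z\cap\{p_i\in I_l\}$ is essential for neither $S^0$ nor $S^1$.

Let $Z^e$ be the union of the $Z_l$ with $l\equiv e\pmod2$. These $Z_l$ are disjoint compact sets. Restrict their witnessing partitions for $S^e$ to disjoint neighbourhoods, take unions, and apply (F4). We obtain partitions indexed by $S^e$ whose intersection misses $Z^e$. The two families together show that $Z=Z^0\cup Z^1$ is not essential for $S^0\cup S^1$.
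\end{proof}

\begin{thm}\label{beta}
Let $M$ be a $\beta$-model that does not satisfy $\SIX$. Then there is a space $X$ in $M$ such that $M$ satisfies $\ind X\leq0$ and $(\forall n)\,\neg(\dim X\leq n)$.
\end{thm}
\begin{proof}
The model $M$ satisfies $\ACA$, so one of the instances of separation in the proof of Lemma~\ref{sep} fails in $M$. Its formulas $\varphi_0,\varphi_1$ are disjoint provably in $\FIVE$, and hence also in the real world. Define keys by \eqref{keys}. In $M$, every $x$ has a key. In the real world, some $x^*\in2^\N$ separates the formulas, and $x^*$ has no key.

Let $(i_k,s_k)_{k\in\N}$ be a computable enumeration of $\N\times\N^{<\N}$. Choose a computable sequence of disjoint sets $N_k$ of even numbers with $|N_k|=2^{k+1}$. With $G(s)$ as in Section~\ref{walls}, put
\[
X=\{(x,p)\in2^\N\times[0,1]^\N:(\forall k)(\exists j\in N_k)\ (x,p_{i_k},p_j)\in G(s_k)\}.
\]
This $G_\delta$ set contains $(x,p)$ whenever all coordinates of $p$ are free. By (F5), it is a space with a code in $M$. If $y$ is a key for $x$ and $(x,p)\in X$, then no coordinate of $p$ lies in $W(y)$. As in Theorem~\ref{six}, it follows that $M$ satisfies $\ind X\leq0$.

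Suppose that $M$ satisfies $\dim X\leq n$, and let $T$ be a set of $n+1$ odd numbers. By Lemma~\ref{small}, in $M$ the pairs $(\{p_j\leq\frac13\},\{p_j\geq\frac23\})$, for $j\in T$, have partitions in $X$ with empty intersection. Extend their sides to open subsets $U_j\supseteq\{p_j<\frac13\}$ and $V_j\supseteq\{p_j>\frac23\}$ of $2^\N\times[0,1]^\N$. By density, $U_j\cap V_j=\emptyset$. This disjointness and the inclusion
\begin{equation}\label{cover}\textstyle
X\subseteq\bigcup_{j\in T}(U_j\cup V_j)
\end{equation}
are $\Pi^1_1$, so they hold in the real world. We argue there from now on.

Let $Z_0$ be the set of $p$ with $(x^*,p)\notin\bigcup_{j\in T}(U_j\cup V_j)$. It is an intersection of partitions between the faces indexed by $T$, so it is essential for $S_0=\bigcup_mN_m$. We construct decreasing compact sets $Z_k$ and sets $S_k\subseteq\bigcup_{m\geq k}N_m$ such that
\[
Z_k\text{ is essential for }S_k,\qquad|S_k\cap N_m|=2^{m+1-k}\quad\text{for }m\geq k.
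\]
At stage $k$, divide $S_k$ into two sets, each containing half of every $S_k\cap N_m$. By Lemma~\ref{half}, some fibre $Z_k\cap\{p_{i_k}=r\}$ is essential for one of them, say $S'$. The set $S'\cap N_k$ has a single element $j$. Since $x^*$ has no key, there is a free number $t$ with $(x^*,r,t)\in G(s_k)$. As $0<t<1$, the set $\{p_j=t\}$ is a partition between the $j$-th faces. We may therefore put
\[
Z_{k+1}=Z_k\cap\{p_{i_k}=r\}\cap\{p_j=t\},\qquad S_{k+1}=S'\setminus\{j\}.
\]
By compactness there is $p\in\bigcap_kZ_k$. The construction ensures that $(x^*,p)\in X$. Since $p\in Z_0$, this contradicts \eqref{cover}.
\end{proof}

The Menger--N\"obeling theorem embeds every separable metric space with $\ind\leq n$ into $\R^{2n+1}$. Even a very weak form of it has full strength in $\beta$-models.

\begin{cor}
A $\beta$-model satisfies $\SIX$ if and only if it satisfies the statement that every space with $\ind\leq0$ embeds into $\R^m$ for some $m$.
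\end{cor}
\begin{proof}
The forward direction follows from Theorem~\ref{main}(e), since $\N^\N$ embeds into $\R$. For the converse, take $X$ as in Theorem~\ref{beta}. The same proof shows that $X$ is infinite-dimensional in the real world. Being a code for an embedding is $\Pi^1_1$, so an embedding into $\R^m$ in the model would be a real one. This is impossible, because subspaces of $\R^m$ have dimension at most $m$.
\end{proof}

\section{Conclusion}
Sanders places the third-order Urysohn identity for $[0,1]$ on a side branch of the G\"odel hierarchy \cite[\S4]{Sa}. The second-order identity for complete separable metric spaces lies on the main line of that hierarchy, well above the Big Five. The table collects the equivalences proved above.

\begin{center}
\begin{tabular}{lll}
Statement & Equivalent to & Over\\\hline
Urysohn identity, or its case $n=0$ & $\SIX$ & $\RCA$\\
Closed embedding into $\N^\N$ when $\ind\leq0$ & $\SIX$ & $\RCA$\\
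Countable sum theorem for $\ind\leq0$ & $\SIX$ & $\RCA$\\
$\ind\leq n$ implies $\dim\leq n$, for fixed $n\geq1$ & $\SIX$ & $\WKL_0$\\
Countable sum theorem for $\dim\leq0$ & $\DEL$ & $\ACA$
\end{tabular}
\end{center}

In particular, over $\RCA$ the identity has arithmetical consequences that none of the Big Five proves, such as the consistency of $\FIVE$.

The proofs also locate this strength. The equivalence of (i) and (ii) in $\UI$, and hence the identity $\Ind=\dim$, used only $\DC$. Full $\Pi^1_2$-comprehension entered once, when the neighbourhoods supplied pointwise by $\ind$ were replaced by a countable subfamily. Theorem~\ref{six} shows that no proof can avoid an axiom of this strength. The effective definitions in \cite{Ki,Ken} include the necessary uniformity among their hypotheses, which explains why they behave so differently.

We leave two questions open. Does the statement that every space with $\ind\leq0$ has finite covering dimension imply $\SIX$ over $\WKL_0$? Theorem~\ref{beta} gives this implication only for $\beta$-models. And can the countable sum theorem for $\dim$ in positive dimensions be proved in $\DEL$, without $\Sigma^1_2$-induction?

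\end{document}
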